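\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cF{\mathcal{F}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\newcommand{\ud}{\,\mathrm{d}}
\providecommand{\norm}[1]{\lVert#1\rVert}

\title[Limiting densities for arbitrary linear systems]{On the limiting density of sets avoiding arbitrary linear systems modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cF$ be any finite family of systems of homogeneous linear equations with integer coefficients. We prove that the maximal density of an $\cF$-free subset of $\Z_p$ converges as $p\to\infty$ over primes, and that the limit is the corresponding density on an explicit nilmanifold $X_s$, where $s$ is determined by $\cF$. The space $X_1$ is the circle, and it follows that a theorem of Candela and Sisask on equations in at least three variables holds for any number of variables. For every $s\geq 2$ we show that $X_s$ cannot be replaced by $X_{s-1}$, so the circle does not give the limit in general. We also deduce convergence for subsets of $\{1,\ldots,N\}$, which answers a question of Ruzsa.
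\end{abstract}

\maketitle

\section{Introduction}

A basic extremal problem in arithmetic combinatorics asks how dense a subset of $\Z_p$ can be if it avoids a prescribed list of linear patterns. Exact answers are rare, but one can ask whether the answer stabilises as the prime $p$ grows, and whether the limiting value solves an extremal problem on some fixed space. Candela and Sisask \cite[Theorem 1.3]{CS1} showed that both things happen for finitely many equations $c_1x_1+\cdots+c_tx_t=0$, each having at least three non-zero coefficients. The fixed space in their theorem is the circle $\T=\R/\Z$. Here we settle both questions for all finite lists of homogeneous linear systems.

\begin{defn}\label{def:free}
A \emph{system} is a tuple $\Psi=(\psi_1,\ldots,\psi_t)$ of non-zero linear forms $\Z^D\to\Z$. For $Y=\Z_p$ or $\T$, the set of \emph{$\Psi$-configurations} is $Y^\Psi=\Psi(Y^D)\subset Y^t$. A set $A\subset Y$ is \emph{$\Psi$-free} if $A^t\cap Y^\Psi=\emptyset$, and \emph{$\cF$-free} if it is $\Psi$-free for each $\Psi$ in a family $\cF$. We write $d_\cF(Y)$ for the supremum of the Haar probabilities of $\cF$-free Borel sets.
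\end{defn}

This covers every system of equations $Mx=0$ with $M$ an integer matrix. Either the equations force some variable to vanish, and are then avoided by deleting $0$, or their integer solutions form a set $\Psi(\Z^D)$. In the second case their solutions modulo any large prime $p$ are the $\Psi$-configurations.

The theorem of \cite{CS1} has been extended in several ways. Candela and Sisask obtained the limit $d_\cF(\T)$ for systems of complexity 1 in \cite{CS2}. In \cite{CS3} they treated convergence, without a fixed limit space, for systems in which no two forms are proportional. Candela and Szegedy \cite{CSz} gave a model on $\T^2$ for counting configurations of complexity 2, and showed that the analogous torus does not model all nilmanifolds of degree 3. These works exclude proportional forms, such as those coming from the equation $y=2x$. Families consisting only of two-variable equations were studied on $\T$ by Fiz Pontiveros \cite{Fiz} and by Avila and Candela \cite{AC}, using Rokhlin towers. Our first result allows the two kinds of equation to be mixed.

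\begin{theorem}\label{thm:equations}
For every finite family $\cF$ of homogeneous linear equations with integer coefficients, in any numbers of variables, $d_\cF(\Z_p)\to d_\cF(\T)$ as $p\to\infty$ over primes.
\end{theorem}

To state the general result we need a parameter and a space.

\begin{defn}
Given a system $\Psi$, select one form from each class of proportional forms in $\Psi$. The \emph{degree} of $\Psi$ is the least $s\geq 1$ such that the $(s+1)$-st powers of the selected forms are linearly independent.
\end{defn}

Every system has finite degree, since the $k$-th powers of $m$ pairwise non-proportional forms are independent for $k\geq m-1$. For such forms the degree is the algebraic measure of complexity introduced by Gowers and Wolf \cite{GW}.

\begin{defn}\label{def:Xs}
Let $\h$ be the real Lie algebra generated by $a_1,\ldots,a_s$, where $a_i$ has degree $i$, subject only to the vanishing of all brackets of total degree greater than $s$. Let $H$ be its simply connected group, let $\Lambda$ be the lattice generated by $\exp a_1,\ldots,\exp a_s$, and put $X_s=H/\Lambda$. For $n\in\Z$, the endomorphism $a_i\mapsto n^ia_i$ induces a map $T_n:X_s\to X_s$. We define $X_s^\Psi$ to be the closure of
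\[
\big\{(T_{\psi_1(n)}x,\ldots,T_{\psi_t(n)}x):x\in X_s,\ n\in\Z^D\big\},
\]
and we define $\cF$-free sets and $d_\cF(X_s)$ as in Definition \ref{def:free}.
\end{defn}

Thus $X_1$ is $\T$ with its usual configurations, $X_2$ is $\T^2$ with $T_n(x,y)=(nx,n^2y)$, and $X_3$ is the product of a Heisenberg nilmanifold and a circle. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\cF$ be any finite family of systems, and let $s$ be at least the degree of each of them. Then $d_\cF(\Z_p)\to d_\cF(X_s)$ as $p\to\infty$ over primes.
\end{theorem}

One might hope that the circle always gives the limit. It does not, and in fact every step of the sequence $X_1,X_2,\ldots$ is needed.

\begin{theorem}\label{thm:sharp}
For each $s\geq 2$ there is a finite family $\cF$ of systems of degree at most $s$, each consisting of pairwise non-proportional forms, such that
\[
d_\cF(X_{s-1})<\tfrac14\leq\lim_{p\to\infty}d_\cF(\Z_p).
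\]
\end{theorem}

The motivation for \cite{CS1} was Ruzsa's question \cite[Problem 2.3]{Ruz} of whether the maximal density of a solution-free subset of $[N]=\{1,\ldots,N\}$ converges. An affirmative answer for a single equation was announced, without proof, at the end of \cite{CS1}. Our method gives it for all systems.

\begin{theorem}\label{thm:integers}
Given finitely many integer matrices $M$, let $r(N)$ be the largest size of a subset of $[N]$ containing no solution to any of the systems $Mx=0$. Then $r(N)/N$ converges as $N\to\infty$.
\end{theorem}

The overall plan is that of Croot \cite{Croot} and of \cite{CS1}: transfer a function, round it, and apply a removal lemma. Section \ref{sec:props} sets up solution measures on graded nilmanifolds and proves a counting lemma for them. (The counting lemma in \cite{CS3} is deduced from that of \cite{GT1}, which was later found to require a `flag condition' on the forms; see \cite{Alt}. We use neither.) In Section \ref{sec:transfer} we transfer functions from $\Z_p$ to $X_s$ for non-proportional forms. Section \ref{sec:colourings} turns these functions into colourings in a way that also takes care of proportional forms, and Section \ref{sec:removal} gives a removal lemma on $X_s$. The three convergence theorems are proved in Section \ref{sec:convergence}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}. Throughout, $p$ and $q$ denote primes and $e(\theta)=e^{2\pi i\theta}$.

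\section{Properties of $S_\Psi$ on graded nilmanifolds}\label{sec:props}

We recall some standard facts about a lattice $\Gamma$ in a simply connected nilpotent Lie group $G$ with Lie algebra $\g$; see \cite[Chapter 5]{CG}. The $\Q$-span of $\log\Gamma$ is a rational structure on $\g$, and $\log\Gamma$ contains an additive lattice of $\g$. A connected subgroup $N$ with rational Lie algebra meets $\Gamma$ in a lattice. If $N$ is also normal, then the image of $\Gamma$ in $G/N$ is a lattice, and each $N$-orbit in $G/\Gamma$ is compact and carries a unique invariant probability measure. Averaging a continuous function over these orbits gives a continuous function, its \emph{$N$-average}, which has the same integral against every $N$-invariant probability measure.

\begin{defn}
Suppose that $\g=\g_1\oplus\cdots\oplus\g_d$ with $[\g_i,\g_j]\subset\g_{i+j}$, where $\g_i=0$ for $i>d$. For $\lambda\in\R$ let $T_\lambda$ be the endomorphism of $G$ that acts on $\g_i$ as multiplication by $\lambda^i$. If $T_n\Gamma\subset\Gamma$ for all $n\in\Z$, we call $Y=G/\Gamma$ a \emph{graded nilmanifold} of degree at most $d$. Its Haar probability measure is denoted by $\mu$.
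\end{defn}

The spaces $\g_i$ are then rational, being eigenspaces of $T_2$. Clearly $X_s$ is a graded nilmanifold of degree at most $s$.

For a system $\Psi$, let $V_\Psi^i\subset\R^t$ be the span of the vectors
\[
\Psi(n)^i=(\psi_1(n)^i,\ldots,\psi_t(n)^i),\qquad n\in\Z^D.
\]
Allowing $n\in\R^D$ gives the same span. By polarisation, $V^i_\Psi$ is spanned by the coordinatewise products of $i$ elements of $V^1_\Psi$. Hence
\[
\g^\Psi=\bigoplus_i\g_i\otimes V^i_\Psi
\]
is a rational subalgebra of $\g^t=\g\otimes\R^t$. This is a graded case of the Lie algebras used by Altman \cite{Alt}.

\begin{defn}
Let $G^\Psi=\exp\g^\Psi$ and $Y^\Psi=G^\Psi/(G^\Psi\cap\Gamma^t)\subset Y^t$, and let $\mu_\Psi$ be the Haar probability measure on $Y^\Psi$. For a finite set $C$ and a bounded Borel function $f:Y\to\R^C$, put
\[
S_\Psi(f)=\int f(x_1)\otimes\cdots\otimes f(x_t)\ud\mu_\Psi(x)\in\R^{C^t}.
\]
For a Borel set $A$ put $S_\Psi(A)=\mu_\Psi(A^t)$. We use the same notation on $\Z_p$, where $\mu_\Psi$ is the law of $\Psi(n)$ for uniform $n\in\Z_p^D$.
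\end{defn}

We shall see after Proposition \ref{prop:orbits} that this agrees with Definition \ref{def:Xs}. We write $\Delta_C\subset\R^C$ for the simplex of probability vectors, and regard a colouring $c:Y\to C$ as a function into its vertices. Then $S_\Psi(c)$ is the distribution of the colours of a random configuration. Distances in $\R^{C^t}$ are measured in the $\ell^1$ norm.

\begin{lemma}\label{lem:basic}
Let $\Phi=(\phi_1,\ldots,\phi_m)$ be a system and let $Y$ be a graded nilmanifold.
\begin{enumerate}[(i)]
\item If $\Psi$ consists of forms $\psi_j=\lambda_j\phi_{\kappa(j)}$ with $\lambda_j\in\Z\setminus\{0\}$, then $x\mapsto(T_{\lambda_j}x_{\kappa(j)})_j$ maps $Y^\Phi$ onto $Y^\Psi$ and $\mu_\Phi$ to $\mu_\Psi$. In particular, each marginal of $\mu_\Phi$ is $\mu$, and $T_\lambda$ preserves $\mu$ for every integer $\lambda\neq0$.
\item If the $\phi_k$ are pairwise non-proportional and $\Phi$ has degree at most $s$, then $V_\Phi^i=\R^m$ for all $i>s$.
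\end{enumerate}
\end{lemma}

\begin{proof}
The map in (i) comes from a homomorphism that sends $v\otimes\Phi(n)^i$ to $v\otimes\Psi(n)^i$ for $v\in\g_i$. This homomorphism maps $G^\Phi$ onto $G^\Psi$, so the image of $\mu_\Phi$ is $G^\Psi$-invariant.

For (ii), note that $V^i_\Phi=\R^m$ exactly when the $\phi_k^i$ are linearly independent. A relation among the $\phi_k^{i+1}$ yields one among the $\phi_k^i$ on differentiating in a direction on which no $\phi_k$ vanishes.
\end{proof}

\begin{defn}
A \emph{character of degree $i$} of $G$ is a rational linear form $\eta$ on $\g$ that vanishes on $[\g,\g]$ and on each $\g_j$ with $j\neq i$. We view it as a homomorphism $G\to\R$. An element $y\in G$ is \emph{$p$-periodic} if $(T_{n+p}y)\Gamma=(T_ny)\Gamma$ for all $n\in\Z$. A sequence of $p_k$-periodic elements $y_k$ is \emph{generic} if, for each non-zero character $\eta$ of any degree, $\eta(y_k)\notin\Z$ for all large $k$.
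\end{defn}

We use the following form of the equidistribution theorem of Green and Tao \cite[Theorem 8.6 and the erratum]{GT2}. Here a map $g:\Z^D\to G$ is \emph{polynomial} for a filtration $(G_{(i)})$ if $g(n)=\exp\big(\sum_jn^jv_j\big)$, where $j$ runs over multi-indices and $v_j\in\log G_{(|j|)}$. This is the standard description in logarithmic coordinates. A finite sequence is \emph{$\epsilon$-equidistributed} if the average along it of each Lipschitz function $F$ is within $\epsilon\norm{F}_{\mathrm{Lip}}$ of $\int F$.

\begin{theorem}[Green--Tao]\label{thm:GT}
Fix a nilmanifold $G/\Gamma$ with a rational filtration, an integer $D\geq1$ and $\epsilon>0$. There are a constant $K$ and a finite set $\mathcal X$ of non-trivial continuous homomorphisms $\chi:G\to\R$ with $\chi(\Gamma)\subset\Z$ such that the following holds. If $N\geq K$, $g$ is polynomial, and $(g(n)\Gamma)_{n\in[N]^D}$ is not $\epsilon$-equidistributed, then for some $\chi\in\mathcal X$ the coefficients in $\chi(g(n))=\sum_j\alpha_j\binom nj$ satisfy $\norm{\alpha_j}_\T\leq K/N$ for all $j\neq0$.
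\end{theorem}

\begin{proposition}\label{prop:counting}
Let $(y_k)$ be a generic sequence of $p_k$-periodic elements, and let $\Psi$ be any system. Then the law of $\big((T_{\psi_j(n)}y_k)\Gamma\big)_{j\in[t]}$, for uniform $n\in\Z_{p_k}^D$, is supported on $Y^\Psi$ and converges weakly to $\mu_\Psi$.
\end{proposition}

\begin{proof}
Write $\log y_k=\sum_iv_{k,i}$ with $v_{k,i}\in\g_i$. The tuple in question is represented by
\[
g_k(n)=\exp\Big(\sum_iv_{k,i}\otimes\Psi(n)^i\Big)\in G^\Psi,
\]
and $g_k$ is polynomial for the filtration of $G^\Psi$ given by the grading. Suppose that convergence fails. Then for some $\epsilon$ and infinitely many $k$, the orbit is not $\epsilon$-equidistributed on $[N]^D$ for any multiple $N$ of $p_k$. Apply Theorem \ref{thm:GT} and let $N\to\infty$. Since $g_k(0)=1$, we obtain a single non-trivial $\chi$ such that $\chi\circ g_k$ is integer-valued for infinitely many $k$.

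View $\chi$ as a linear form on $\g^\Psi$. As it is non-zero, there are $i$ and $n$ such that $\eta(v)=d!\,\chi(v\otimes\Psi(n)^i)$ is not identically zero on $\g_i$. The form $\eta$ is rational. It vanishes on $[\g_j,\g_{i-j}]$, because
\[
[v,v']\otimes\Psi(n)^i=[v\otimes\Psi(n)^j,\,v'\otimes\Psi(n)^{i-j}].
\]
So $\eta$ extends to a character of degree $i$. Now $\eta(y_k)$ is $d!$ times the coefficient of $m^i$ in $m\mapsto\chi(g_k(mn))$, which is an integer-valued polynomial of degree at most $d$. Thus $\eta(y_k)\in\Z$ for infinitely many $k$, a contradiction.
\end{proof}

We next construct periodic elements for $X_s$. (A different, inductive construction of periodic polynomial orbits appears in \cite{CS3}.) Let $\xi_i:H\to\R$ be the character given by the coefficient of $a_i$ modulo $[\h,\h]$. It induces a map $X_s\to\T$, and every character of degree $i$ of $H$ is a rational multiple of it.

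\begin{proposition}\label{prop:orbits}
There is a positive integer $Q=Q(s)$ such that, for every prime $q$, some $q$-periodic $z_q\in H$ satisfies $\xi_i(z_q)=Q/(iq)$ for all $i\in[s]$. Consequently, for every system $\Psi$, the maps
\[
\iota_q:\Z_q\to X_s,\qquad n\mapsto(T_nz_q)\Lambda,
\]
send $\Z_q^\Psi$ into $X_s^\Psi$, and the images of the measures $\mu_\Psi$ converge weakly to $\mu_\Psi$ as $q\to\infty$.
\end{proposition}

\begin{proof}
Let $z:\R\to H$ be the solution of
\[
z(u)^{-1}z'(u)=\frac Qq\sum_{i=1}^su^{i-1}a_i,\qquad z(0)=1,
\]
and put $z_q=z(1)$. Integrating gives $\xi_i(z_q)=Q/(iq)$. For any $\lambda$, the paths $z(\lambda u)$ and $T_\lambda z(u)$ start at $1$ and have the same logarithmic derivative, so $z(\lambda)=T_\lambda z_q$.

Fix $n\in\Z$ and let $w(u)=z(n)^{-1}z(n+qu)$. Then $w(0)=1$ and
\[
w(u)^{-1}w'(u)=Q\sum_{i=1}^s(n+qu)^{i-1}a_i=\sum_{l=0}^{s-1}u^lv_l,
\]
where each $v_l$ lies in $Q(\Z a_1+\cdots+\Z a_s)$. The Magnus expansion terminates, since $\h$ is nilpotent. It expresses $\log w(1)$ as a Lie polynomial in the $v_l$, with rational coefficients depending only on $s$. So $\log w(1)\in(Q/K)\mathcal L$, where $K=K(s)$ is a common denominator and $\mathcal L$ is the Lie ring generated by the $a_i$. Choose a positive integer $K'$ with $K'\mathcal L\subset\log\Lambda$, and take $Q=KK'$. Then $w(1)\in\Lambda$, so $z_q$ is $q$-periodic.

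The sequence $(z_q)$ is generic, so the last claim follows from Proposition \ref{prop:counting}.
\end{proof}

The tuples in Definition \ref{def:Xs} lie in the subnilmanifold $X_s^\Psi$ of this section, and Proposition \ref{prop:orbits} shows that they are dense in it. The two definitions therefore agree.

\section{Transference}\label{sec:transfer}

The aim of this section is the following result.

\begin{proposition}\label{prop:transfer}
Let $\cF$ be a finite family of systems of degree at most $s$, each consisting of pairwise non-proportional forms. Let $C$ be a finite set and let $\epsilon>0$. If $p$ is sufficiently large, then for every $c:\Z_p\to C$ there is a continuous $f:X_s\to\Delta_C$ with $\norm{S_\Psi(c)-S_\Psi(f)}\leq\epsilon$ for all $\Psi\in\cF$.
\end{proposition}

We need two known facts about the Gowers norms. The first is the generalised von Neumann inequality \cite[Theorem 2.3]{GW}: if $\phi_1,\ldots,\phi_m$ are pairwise non-proportional, $d\geq m$, $p$ is large and $f_1,\ldots,f_m:\Z_p\to[-1,1]$, then
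\begin{equation}\label{eq:vN}
\Big|\E_n\prod_kf_k(\phi_k(n))\Big|\leq\min_k\norm{f_k}_{U^{d+1}}.
\end{equation}
The second is the periodic version of the inverse theorem of Green, Tao and Ziegler \cite{GTZ}. It is due to Szegedy \cite{Sz}; we quote it from \cite[Section 3]{CS3}, and other proofs are given in \cite{Man,CSz2}.

\begin{theorem}\label{thm:inverse}
For every $d\geq1$ and $\delta>0$ there are $K,\beta>0$ and a finite list of filtered nilmanifolds of degree at most $d$, with connected and simply connected groups, such that the following holds. If $f:\Z_p\to[-1,1]$ and $\norm{f}_{U^{d+1}}\geq\delta$, then
\[
|\E_nf(n)F(g(n)\Gamma)|\geq\beta
\]
for some $G/\Gamma$ on the list, some $F$ with Lipschitz norm at most $K$, and some polynomial $g:\Z\to G$ with $g(n+p)\Gamma=g(n)\Gamma$ for all $n$.
\end{theorem}

We convert this into a statement about graded nilmanifolds.

\begin{lemma}\label{lem:graded-inverse}
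For every $d\geq1$ and $\delta>0$ there is $\beta>0$ with the following property. Suppose that $f_k:\Z_{p_k}\to[-1,1]$ and $\norm{f_k}_{U^{d+1}}\geq\delta$ for all $k$. Then there are a graded nilmanifold $G/\Gamma$, a continuous $F:G/\Gamma\to[-1,1]$ and $p_k$-periodic elements $y_k$ such that $\E_nf_k(n)F((T_ny_k)\Gamma)\geq\beta$ along a subsequence.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:inverse} to get $F_k$ and $g_k$. On a subsequence the nilmanifold $G/\Gamma$ is fixed. Write $g_k(0)=b_k\gamma_k$ with $b_k$ bounded and $\gamma_k\in\Gamma$. Replacing $g_k$ by $b_k^{-1}g_k\gamma_k^{-1}$ and $F_k$ by $F_k(b_k\,\cdot)$, we may assume that $g_k(0)=1$. By the Arzel\`a--Ascoli theorem we may assume that $F_k$ converges uniformly. After taking a real or imaginary part, rescaling and decreasing $\beta$, we have one function $F:G/\Gamma\to[-1,1]$ with $\E_nf_k(n)F(g_k(n)\Gamma)\geq\beta$.

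Let $\tilde G$ be the group of maps $u\mapsto\exp\big(\sum_{i=1}^du^iv_i\big)$ from $\R$ to $G$, with $v_i\in\log G_{(i)}$. Its Lie algebra $\bigoplus_iu^i\log G_{(i)}$ is graded, and $(T_\lambda g)(u)=g(\lambda u)$. The subgroup $\tilde\Gamma=\{g:g(\Z)\subset\Gamma\}$ is preserved by each $T_n$. It is discrete, since $g$ is determined by $g(1),\ldots,g(d)$. It is cocompact, since it contains the maps $u\mapsto\gamma^{u^i}$ for $\gamma\in\Gamma\cap G_{(i)}$, whose logarithms span the Lie algebra.

Each $g_k$ is a $p_k$-periodic element of $\tilde G$, because $g_k((n+p_k)m)\Gamma=g_k(nm)\Gamma$ for all integers $n,m$. Finally, the function $\tilde F(g\tilde\Gamma)=F(g(1)\Gamma)$ satisfies $\tilde F((T_ng_k)\tilde\Gamma)=F(g_k(n)\Gamma)$.
\end{proof}

The next lemma explains the role of $X_s$. It says that $X_s$ models all graded nilmanifolds of degree at most $s$, in a sense close to that of \cite{CSz}.

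\begin{lemma}\label{lem:model}
Let $Y=G/\Gamma$ be a graded nilmanifold of degree at most $s$, let $F:Y\to\R^C$ be continuous, and let $\cF$ be a finite family of systems. There are continuous maps $\pi_k:X_s\to Y$ such that $S_\Psi(F\circ\pi_k)\to S_\Psi(F)$ for all $\Psi\in\cF$.
\end{lemma}

\begin{proof}
For each $i$, choose a basis $(v_{i,l})_{l\geq1}$ of $\g_i$ whose integer span lies in $\log\Gamma$, and put $b_{k,i}=\sum_lk^lv_{i,l}$. By the definition of $\h$, the assignment $a_i\mapsto b_{k,i}$ extends to a homomorphism $\pi_k:H\to G$. It commutes with each $T_n$ and maps $\Lambda$ into $\Gamma$. So it induces a map $X_s\to Y$, and $\pi_k(z_q)$ is $q$-periodic. For a non-zero character $\eta$ of degree $i$ we have
\[
\eta(\pi_k(z_q))=\frac{Q}{iq}\,\eta(b_{k,i}),
\]
and $\eta(b_{k,i})$ is a non-zero polynomial in $k$.

There are countably many characters. Hence, if $q_k$ grows fast enough, each non-zero character satisfies $0<|\eta(\pi_k(z_{q_k}))|<1$ for all large $k$. By Proposition \ref{prop:orbits} we can also ensure that $S_\Psi(F\circ\pi_k\circ\iota_{q_k})$ is within $1/k$ of $S_\Psi(F\circ\pi_k)$ for all $\Psi\in\cF$. The sequence $(\pi_k(z_{q_k}))$ is generic, so $S_\Psi(F\circ\pi_k\circ\iota_{q_k})\to S_\Psi(F)$ by Proposition \ref{prop:counting}.
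\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Suppose that the conclusion fails for colourings $c_k$ of $\Z_{p_k}$, with $p_k\to\infty$. By a \emph{model} we mean a subsequence of the indices $k$, a graded nilmanifold $Y=G/\Gamma$ of any degree, a continuous $F:Y\to\R^C$, and $p_k$-periodic elements $y_k\in G$. Given a model, we write $F_k(n)=F((T_ny_k)\Gamma)$.

\emph{Step 1: regularisation.} Let $d$ be the largest number of forms in a system of $\cF$, let $\delta>0$ be small in terms of $\epsilon,d,|C|$, and take $\beta$ from Lemma \ref{lem:graded-inverse}. Among the models for which $\E_n|c_k(n)-F_k(n)|^2$ converges, where $|\cdot|$ is the Euclidean norm, choose one whose limit is within $\beta^2/2$ of the infimum. Composing $F$ with the nearest-point projection onto $\Delta_C$ does not increase these quantities, so we may assume that $F$ is $\Delta_C$-valued.

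Suppose that some coordinate of $c_k-F_k$ has $U^{d+1}$ norm at least $\delta$ for infinitely many $k$. Lemma \ref{lem:graded-inverse} then gives a function $F'$ on a second graded nilmanifold. On the product of the two nilmanifolds, add $\beta F'$ to that coordinate of $F$. Along a subsequence this lowers the limit by at least $2\beta^2-\beta^2$, which is impossible. Hence, by \eqref{eq:vN} and multilinearity,
\begin{equation}\label{eq:close}
\limsup_k\norm{S_\Psi(c_k)-S_\Psi(F_k)}\leq\epsilon/2\qquad(\Psi\in\cF).
\end{equation}

\emph{Step 2: genericity.} Among all $\Delta_C$-valued models satisfying \eqref{eq:close}, take one with $\dim G$ minimal. We claim that $(y_k)$ is generic. If not, then on a subsequence $\eta(y_k)\in\Z$ for some non-zero character $\eta$, of degree $i$ say. The group $\eta(\Gamma)$ contains a positive integer $m$, so there are $\gamma_k\in\Gamma$ with $\eta(\gamma_k)=m^i\eta(y_k)$. The elements $y_k'=(T_my_k)\gamma_k^{-1}$ lie in $\ker\eta$ and satisfy
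\[
(T_ny_k')\Gamma=(T_{mn}y_k)\Gamma.
\]
Now $\ker\eta/(\Gamma\cap\ker\eta)$ is a graded nilmanifold of smaller dimension, embedded in $Y$. Restricting $F$ to it and using the $y_k'$ gives a model whose functions are $n\mapsto F_k(mn)$. For $p_k>m$ these have the same solution measures as $F_k$, contradicting minimality.

Proposition \ref{prop:counting} now gives $S_\Psi(F_k)\to S_\Psi(F)$ for all $\Psi\in\cF$.

\emph{Step 3: lowering the degree.} We argue as in the treatment of the Gowers--Wolf conjecture in \cite{GT1}. Let $N=\exp\bigoplus_{i>s}\g_i$. The $N$-average $\bar F$ of $F$ is a continuous $\Delta_C$-valued function on $\bar Y=G/N\Gamma$, which is a graded nilmanifold of degree at most $s$. If $\Psi\in\cF$ has $t$ forms, then $N^t\subset G^\Psi$ by Lemma \ref{lem:basic}(ii), so $\mu_\Psi$ is $N^t$-invariant. The $N^t$-average of $F^{\otimes t}$ is $\bar F^{\otimes t}$, and $G^\Psi$ maps onto $(G/N)^\Psi$. Therefore $S_\Psi(F)=S_\Psi(\bar F)$.

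Lemma \ref{lem:model}, applied to $\bar F$, gives a continuous $f:X_s\to\Delta_C$ with $\norm{S_\Psi(f)-S_\Psi(F)}\leq\epsilon/4$ for all $\Psi\in\cF$. By \eqref{eq:close}, this $f$ satisfies the conclusion for infinitely many of the $c_k$, a contradiction.
\end{proof}

\section{From functions to colourings}\label{sec:colourings}

We now remove the hypothesis on the forms.

\begin{theorem}\label{thm:colourings}
Let $\cF$ be any finite family of systems of degree at most $s$, let $C$ be a finite set and let $\epsilon>0$. If $p$ is sufficiently large, then for every Borel $C$-colouring $c$ of either of the spaces $\Z_p$ and $X_s$, there is a Borel $C$-colouring $c'$ of the other such that $\norm{S_\Psi(c)-S_\Psi(c')}\leq\epsilon$ for all $\Psi\in\cF$.
\end{theorem}

The difficulty is that no Gowers norm controls the joint behaviour of $c(x)$ and $c(2x)$. We therefore record the colours of many dilates of $x$ as a single new colour, and transfer that. To read off a $C$-colouring afterwards, we make most pairs such as $x$ and $T_2x$ consult the same record. The record is selected by taking the least of some random labels. This is the device of min-wise hashing \cite{Bro}, and it takes the place of the towers in \cite{Fiz,AC}.

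We use the multiplicative F\o lner sets
\begin{equation}\label{eq:folner}
W_k=\Big\{\pm\prod_{\ell\leq k,\ \ell\text{ prime}}\ell^{\,m_\ell}:0\leq m_\ell<k\Big\}.
\end{equation}
They satisfy $|W_k\,\triangle\,\lambda W_k|=o(|W_k|)$ for every fixed non-zero integer $\lambda$.

\begin{proof}[Proof of Theorem \ref{thm:colourings}]
First let $c$ be a colouring of $X_s$. The possible vectors $(S_\Psi(c))_{\Psi\in\cF}$ form a totally bounded set, so it suffices to treat a fixed $c$, with the threshold for $p$ allowed to depend on $c$. By Lemma \ref{lem:basic}(i), changing $c$ on a set of small measure has little effect on $S_\Psi(c)$. We may thus assume that the colour classes have null boundaries. Then $S_\Psi(c\circ\iota_p)\to S_\Psi(c)$ by Proposition \ref{prop:orbits}.

Now let $c$ be a colouring of $\Z_p$. Write each $\Psi\in\cF$ as $\psi_j=\lambda_j\phi_{\kappa(j)}$, where the $\lambda_j$ are non-zero integers, $\kappa:[t]\to[m]$ is onto, and the forms of $\Phi=(\phi_1,\ldots,\phi_m)$ are pairwise non-proportional. Let $\tau>0$ be small, and choose a set $W$ from \eqref{eq:folner} with $|W\,\triangle\,\lambda_jW|\leq\tau|W|$ for all the $\lambda_j$ that occur. For $p>\max W$ define
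\[
\hat c:\Z_p\to C^W,\qquad \hat c(x)=\big(c(x/w)\big)_{w\in W}.
\]
For $\mathbf w\in W^m$, the system $\Phi_{\mathbf w}=(w_1\phi_1,\ldots,w_m\phi_m)$ has pairwise non-proportional forms and degree at most $s$. For large $p$, Proposition \ref{prop:transfer} therefore gives a continuous $f:X_s\to\Delta_{C^W}$ such that
\begin{equation}\label{eq:hat}
\norm{S_{\Phi_{\mathbf w}}(f)-S_{\Phi_{\mathbf w}}(\hat c)}\leq\tau
\end{equation}
for all these finitely many systems.

Partition $X_s$ into finitely many Borel cells of diameter at most $\rho$. Give each cell a uniform random label $U\in[0,1]$ and a random record $\omega\in C^W$, whose law is the value of $f$ at some point of the cell. All these choices are independent. Write $U(x)$ and $\omega(x)$ for the data of the cell containing $x$. Let $w(x)$ be the element $w\in W$ that minimises $U(T_wx)$, with ties broken in a fixed order, and set
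\[
c'(x)=\omega(T_{w(x)}x)_{w(x)}.
\]

Fix $\Psi\in\cF$. Call $\mathbf w\in W^m$ \emph{good} if $w_{\kappa(j)}\in\lambda_jW$ for all $j$. The proportion of $\mathbf w$ that are not good is at most $t\tau$. For good $\mathbf w$ define $R_{\mathbf w}:(C^W)^m\to C^t$ by
\[
R_{\mathbf w}(\omega_1,\ldots,\omega_m)=\big((\omega_{\kappa(j)})_{w_{\kappa(j)}/\lambda_j}\big)_{j\in[t]},
\]
and for other $\mathbf w$ define it arbitrarily. We also write $R_{\mathbf w}$ for the induced map on probability distributions. If $\mathbf w$ is good, then $R_{\mathbf w}$ sends $(\hat c(w_k\phi_k(n)))_k$ to $(c(\psi_j(n)))_j$, so
\begin{equation}\label{eq:good}
R_{\mathbf w}S_{\Phi_{\mathbf w}}(\hat c)=S_\Psi(c).
\end{equation}

For $\mu_\Phi$-almost every $x$, the points $T_vx_k$ with $v\in\Z\setminus\{0\}$ and $k\in[m]$ are distinct. Indeed, their images under $\xi_1$ are the values of the distinct forms $v\phi_k$ at a uniform random point of $\T^D$. Fix such an $x$, and let $\rho$ be so small that those points with $v\in W\cup\bigcup_j\lambda_jW$ lie in distinct cells. Then $\mathbf w=(w(x_k))_k$ is uniform on $W^m$ and independent of the records.

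For a given $j$, with probability at least $1-\tau$, the minimum of $U(T_vx_{\kappa(j)})$ over $v\in W\cup\lambda_jW$ is attained in $W\cap\lambda_jW$. In that event $w(T_{\lambda_j}x_{\kappa(j)})=w_{\kappa(j)}/\lambda_j$. So, with probability at least $1-t\tau$,
\begin{equation}\label{eq:pattern}
\big(c'(T_{\lambda_j}x_{\kappa(j)})\big)_j=R_{\mathbf w}\big(\omega(T_{w_1}x_1),\ldots,\omega(T_{w_m}x_m)\big).
\end{equation}
Given $\mathbf w$, the records on the right are independent, and their laws tend to $f(T_{w_k}x_k)$ as $\rho\to0$. Integrating over $x$, and using Lemma \ref{lem:basic}(i) and dominated convergence, we find that
\[
\limsup_{\rho\to0}\big\lVert\E\,S_\Psi(c')-\E_{\mathbf w\in W^m}R_{\mathbf w}S_{\Phi_{\mathbf w}}(f)\big\rVert\leq2t\tau.
\]
By \eqref{eq:hat} and \eqref{eq:good}, the average over $\mathbf w$ is within $(2t+1)\tau$ of $S_\Psi(c)$.

Finally, for almost every pair $x,x'\in X_s^\Phi$, the left sides of \eqref{eq:pattern} at $x$ and at $x'$ depend on disjoint sets of cells once $\rho$ is small. So the variance of each coordinate of $S_\Psi(c')$ tends to $0$ with $\rho$. Taking $\tau$ small and then $\rho$ small, some outcome $c'$ works for all $\Psi\in\cF$.
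\end{proof}

\section{Removal lemmas}\label{sec:removal}

The following theorem was proved by Kr\'al', Serra and Vena \cite{KSV} and by Shapira \cite{Sha}. It places no restriction on the system.

\begin{theorem}\label{thm:KSV}
For every system $\Psi$ and $\epsilon>0$ there is $\delta>0$ such that every $A\subset\Z_p$ with $S_\Psi(A)<\delta$ can be made $\Psi$-free by deleting at most $\epsilon p$ elements.
\end{theorem}

We deduce its analogue on $X_s$. For the circle this was done, by another argument, in \cite{CS1,CS2}.

\begin{proposition}\label{prop:removal}
For every $s$, every system $\Psi$ and every $\epsilon>0$ there is $\delta>0$ such that every Borel set $B\subset X_s$ with $S_\Psi(B)<\delta$ has a $\Psi$-free Borel subset $B'$ with $\mu(B\setminus B')\leq\epsilon$.
\end{proposition}

\begin{proof}
Let $K_j$ be the kernel of the $j$-th projection $H^\Psi\to H$. It is a connected rational normal subgroup, with Lie algebra $\bigoplus_i\h_i\otimes\{v\in V_\Psi^i:v_j=0\}$. The space of $K_j$-orbits in $X_s^\Psi$ is thus a finite cover of $X_s$, with $m_j$ sheets, say. Let $m=\sum_jm_j$, and let $\delta$ be given by Theorem \ref{thm:KSV} with parameter $\epsilon/2m$.

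Given $B$, choose $B_1$ with null boundary such that $\mu(B\,\triangle\,B_1)\leq\epsilon/2$ and $S_\Psi(B_1)<\delta$. For large $q$ we have $S_\Psi(\iota_q^{-1}B_1)<\delta$, by Proposition \ref{prop:orbits}. So there is a set $E_q\subset\Z_q$ whose complement is $\Psi$-free and which contains at most $\epsilon q/2m$ points of $\iota_q^{-1}B_1$. By weak compactness and Proposition \ref{prop:orbits}, there are Borel functions $h:X_s\to[0,1]$ and $h_j:X_s^\Psi\to[0,1]$ such that, along a subsequence,
\[
\E_n1_{E_q}(n)F(\iota_q(n))\to\int Fh\ud\mu,\qquad
\E_n1_{E_q}(\psi_j(n))F(\iota_q\Psi(n))\to\int Fh_j\ud\mu_\Psi
\]
for all continuous $F$ on the respective spaces. Here $\iota_q$ is applied to $\Psi(n)$ coordinatewise. We have $\int_{B_1}h\leq\epsilon/2m$ and $\sum_jh_j\geq1$ almost everywhere, and the $j$-th marginal of $h_j\mu_\Psi$ is $h\mu$.

We claim that $h_j$ is $K_j$-invariant. It is enough to show that $\int Fh_j\ud\mu_\Psi=0$ for every continuous real $F$ with zero $K_j$-average. Let $\Psi'$ be the system $(\Psi(n),\Psi(n'))$ on the lattice of pairs $(n,n')$ with $\psi_j(n)=\psi_j(n')$. Conditioning on $\psi_j(n)$, and applying the Cauchy--Schwarz inequality and Proposition \ref{prop:orbits}, we get
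\begin{equation}\label{eq:double}
\Big|\int Fh_j\ud\mu_\Psi\Big|^2\leq\int F(x)F(x')\ud\mu_{\Psi'}(x,x').
\end{equation}
The space $V_\Psi^i$ is spanned by the vectors $\Psi(n)^i$ with $n$ real and $\psi_j(n)=1$. Its subspace $\{v_j=0\}$ is therefore spanned by differences $v$ of two such vectors. For each such difference, $(v,0)\in V^i_{\Psi'}$. Hence $\mu_{\Psi'}$ is invariant under $K_j\times\{1\}$, and the right side of \eqref{eq:double} vanishes. This proves the claim.

So $h_j$ is a non-negative function on an $m_j$-sheeted cover of $X_s$, and its average over the sheets is $h$. It follows that $h_j(x)\leq m_jh(x_j)$, and so $\sum_jm_jh(x_j)\geq1$, for $\mu_\Psi$-almost every $x$. The set $B_2=B\cap B_1\cap\{h<1/m\}$ therefore satisfies $S_\Psi(B_2)=0$. By Markov's inequality, $\mu(B\setminus B_2)\leq\epsilon$.

Let $B'$ be a Borel subset of $B_2$, of the same measure, consisting of Lebesgue density points of $B_2$. Suppose that $x\in X_s^\Psi$ has all its coordinates in $B'$, and let $v$ be uniform in a unit ball of $\h^\Psi$. Each coordinate $v_j\in\h$ has a bounded, compactly supported density, so
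\[
\P\big(\exp(\rho v_j)x_j\notin B_2\big)\to0\qquad\text{as }\rho\to0.
\]
Thus $\exp(\rho v)x\in B_2^t$ with positive probability when $\rho$ is small. The law of $\exp(\rho v)x$ is absolutely continuous with respect to $\mu_\Psi$, so this contradicts $S_\Psi(B_2)=0$. Hence $B'$ is $\Psi$-free.
\end{proof}

\section{Proofs of convergence}\label{sec:convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\epsilon>0$. Choose $\delta\in(0,\epsilon)$ such that Proposition \ref{prop:removal} holds for every $\Psi\in\cF$ with parameter $\epsilon/|\cF|$. Let $p$ be large and let $A\subset\Z_p$ be a largest $\cF$-free set. Apply Theorem \ref{thm:colourings} to $1_A$ and the family obtained by adding the one-form system $(n)$ to $\cF$. We obtain $B\subset X_s$ with $\mu(B)>|A|/p-\delta$ and $S_\Psi(B)<\delta$ for all $\Psi\in\cF$. Applying Proposition \ref{prop:removal} to each $\Psi$ and intersecting the resulting sets, we get $d_\cF(X_s)\geq d_\cF(\Z_p)-2\epsilon$.

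For the reverse inequality we follow \cite[Remark 6.1]{CS1}. An $\cF$-free Borel set in $X_s$ has compact subsets of nearly the same measure. Since each $X_s^\Psi$ is compact, such a subset has an open $\cF$-free neighbourhood $O$. By Proposition \ref{prop:orbits}, the set $\iota_p^{-1}O$ is $\cF$-free and has density at least $\mu(O)-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equations}]
An equation in one variable excludes only a null set, so we may discard it. For an equation $L=0$ with $t\geq2$ non-zero coefficients, let $\Psi$ parametrise the integer solutions. If $t=2$, the two forms are proportional. If $t\geq3$, then in suitable rational coordinates the forms are $n_1,\ldots,n_{t-1}$ and a combination of these with no zero coefficient, so their squares are independent. In both cases $\Psi$ has degree 1, and Theorem \ref{thm:main} applies with $X_1=\T$.

It remains to compare $\T^\Psi$ with the solution set of $L=0$ in $\T^t$, of which it is the identity component. Choose $m\geq1$ such that multiplication by $m$ maps each of these solution sets into its identity component. If $B$ avoids the identity components, then $\{x:mx\in B\}$ has the same measure and avoids all solutions. The two maximal densities are therefore equal.
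\end{proof}

For the integers, we embed $[N]$ in $\Z_p$ and use extra colours to remember where the interval is.

\begin{proof}[Proof of Theorem \ref{thm:integers}]
Discard the matrices that force a variable to vanish, and let $\cF$ be a family of systems parametrising the integer kernels of the others. Let $K\geq2$ be an integer exceeding the $\ell^1$ norm of every row. Given large $N$ and $N'$, let $p$ and $p'$ be the least primes exceeding $KN$ and $KN'$. Then $p\sim KN$, and a subset of $[N]$ is solution-free exactly when it is $\cF$-free in $\Z_p$. The same holds for $N'$ and $p'$.

Fix $\epsilon>0$ and then a large integer $R$. Let $A\subset[N]$ be solution-free of size $r(N)$, and put $u(x)=e(\lfloor Rx/p\rfloor/R)$ for $0\leq x<p$. Colour $\Z_p$ by $x\mapsto(1_A(x),u(x))$. Use Theorem \ref{thm:colourings} to transfer this colouring to some $X_s$ and then to $\Z_{p'}$, with total error less than $1/R$, for $\cF$ together with the systems $(n)$ and $(n_1,n_2,n_1+n_2)$. This is possible whenever $N$ and $N'$ are large enough. We obtain a set $A'\subset\Z_{p'}$ and a unimodular function $u'$ on $\Z_{p'}$ such that
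\begin{enumerate}[(i)]
\item $|A'|/p'\geq|A|/p-1/R$, and $S_\Psi(A')<1/R$ for all $\Psi\in\cF$;
\item $u'(x)\in e([0,1/K])$ for all but $p'/R$ elements $x\in A'$;
\item $\E_xu'(x)=O(1/R)$ and $\E_{x,y}u'(x)u'(y)\overline{u'(x+y)}=1+O(1/R)$.
\end{enumerate}
The last average equals $\sum_\ell|\widehat{u'}(\ell)|^2\,\widehat{u'}(\ell)$. By Parseval's identity, some $\ell$ has $\operatorname{Re}\widehat{u'}(\ell)\geq1-O(1/R)$, and $\ell\neq0$ by the first part of (iii). Dilating the colouring preserves (i)--(iii), so we may assume that $\ell=1$. Then
\[
\E_x|u'(x)-e(x/p')|^2=O(1/R),
\]
so $|u'(x)-e(x/p')|\leq R^{-1/3}$ outside a set of density $O(R^{-1/3})$. By (ii), all but $O(R^{-1/3})p'$ elements of $A'$ lie in $[N']$.

If $R$ is large enough, then by (i) and Theorem \ref{thm:KSV} we can make $A'$ $\cF$-free by deleting at most $\epsilon p'$ elements. Hence $r(N')/p'\geq r(N)/p-2\epsilon$ for all sufficiently large $N$ and $N'$. This gives $\liminf r(N)/N\geq\limsup r(N)/N-2K\epsilon$, and $\epsilon$ was arbitrary.
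\end{proof}

\section{Proof of sharpness}\label{sec:sharp}

Fix $s\geq2$. Let $Z$ be the circle, graded so that $T_n\theta=n^s\theta$. Thus $Z^\Psi$ is the image of $V^s_\Psi$ in $\T^t$. Let $I=[1/8,3/8]\subset Z$. If $I$ is $\Psi$-free in $Z$, then so is the set
\begin{equation}\label{eq:example}
\{n\in\Z_p:n^s/p\in I\}
\end{equation}
in $\Z_p$, and by Weyl's inequality this set has density $1/4+o(1)$.

We shall show that a subset of $X_{s-1}$ that is nearly as large, and avoids enough of the systems avoided by $I$, gives rise to an approximate polynomial phase of degree $s$. No such phase exists on $X_{s-1}$.

The first lemma concerns the sets $W_k$ of \eqref{eq:folner}. A similar use of multiplicatively invariant measures was made by Eberhard \cite{Eb} for sum-free sets. Below, $w$ is uniform in $W_k$, and $o(1)$ refers to $k\to\infty$.

\begin{lemma}\label{lem:folner}
Uniformly in $\theta\in\T$, we have $\P_w(w^s\theta\in I)\leq\frac14+o(1)$. Moreover, if $\theta_k,\theta_k'\in\T$ satisfy $\P_w(w^s\theta_k\in I,\ w^s\theta_k'\in I)\geq\frac14-o(1)$, then
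\[
\E_w|e(w^s\theta_k)-e(w^s\theta_k')|=o(1)\quad\text{and}\quad\E_we\big((2^s-1)w^s\theta_k\big)=o(1).
\]
\end{lemma}

\begin{proof}
Let $\nu$ be a weak limit point of the laws of $(w^s\theta_k,w^s\theta_k')$, for arbitrary sequences $\theta_k,\theta_k'$. Since $I$ is closed, it suffices to prove that $\nu(I\times\T)\leq1/4$, and that $\nu(I\times I)\geq1/4$ only if $\nu$ is the Haar measure of the diagonal.

The measure $\nu$ is invariant under multiplication by $n^s$ for every $n\geq1$. So, for each character $\chi$ of $\T^2$, Weyl's theorem gives
\[
\int\chi\ud\nu=\lim_{m\to\infty}\lim_{N\to\infty}\int\E_{n\in[N]}\chi\big((m!\,n)^sx\big)\ud\nu(x)=\nu\{x:\chi(x)\text{ is a root of unity}\}.
\]
Now $\chi(x)$ is a root of unity exactly when $\chi$ is trivial on the identity component of $\overline{\Z x}$. Comparing Fourier coefficients, we see that $\nu$ is a mixture of Haar measures of subtori.

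Each of these measures gives $I\times\T$ mass $0$ or $1/4$. The trivial subtorus gives $I\times I$ mass $0$, and $\T^2$ gives it mass $1/16$. A subtorus $\{(a\theta,b\theta):\theta\in\T\}$, with $a,b$ coprime, gives it mass $1/4$ only if the preimages of $I$ under multiplication by $a$ and by $b$ coincide. Counting arcs then gives $|a|=|b|=1$, and $a=b$ because $I\neq-I$.
\end{proof}

Let $\square_d$ be the system of forms $\psi_\omega=n_0+\omega_1n_1+\cdots+\omega_dn_d$, for $\omega\in\{0,1\}^d$. For a unimodular function $u$ on a graded nilmanifold $Y=G/\Gamma$, define
\[
D_du(x)=\prod_\omega u(x_\omega)^{(-1)^{|\omega|}},\qquad x\in Y^{\square_d}.
\]
A \emph{horizontal character} of $Y$ is a function induced by a continuous unitary character of $G$ that is trivial on $\Gamma$. Distinct horizontal characters are orthogonal. On the circle, the next lemma follows in qualitative form from a theorem of Eisner and Tao \cite{ET} and a connectedness argument; see \cite[Section 2.1]{CSz}. We adapt that argument.

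\begin{lemma}\label{lem:stability}
If $u$ is a unimodular Borel function on $Y$ with $\norm{D_du-1}_2\leq\epsilon$, then $\norm{u-c\chi}_2=O_d(\epsilon)$ for some horizontal character $\chi$ and some constant $c$ with $|c|=1$.
\end{lemma}

\begin{proof}
We may assume that $\epsilon$ is small, and we use induction on $d$. For $d=1$ we have $Y^{\square_1}=Y^2$, so $\norm{u-u(y)}_2\leq\epsilon$ for some $y$.

Let $d\geq2$ and $g\in G$. The indicator vector of the face $\{\omega_d=0\}$ lies in $V_{\square_d}^i$ for every $i$. So applying $g$ to the coordinates in this face preserves $\mu_{\square_d}$. Dividing the translated function $D_du$ by the original one gives $\norm{D_{d-1}u_g-1}_2\leq2\epsilon$, where $u_g(x)=u(gx)\overline{u(x)}$. By induction, $\norm{u_g-c_g\chi_g}_2=O(\epsilon)$ for every $g$. The map $g\mapsto u_g$ is continuous in $L^2$, so by orthogonality $\chi_g$ is locally constant in $g$. Since $G$ is connected and $u_1=1$, every $\chi_g$ is trivial.

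It follows that the kernel $u(x)\overline{u(y)}$ is moved by $O(\epsilon)$ in $L^2(Y^2)$ under the diagonal action of any $g\in G$. The element of least norm in the closed convex hull of its translates is $G$-invariant. It defines a positive operator that commutes with $G$ and is within $O(\epsilon)$, in Hilbert--Schmidt norm, of the projection onto $u$. The top eigenvalue of this operator is therefore simple, and a corresponding unit eigenvector is within $O(\epsilon)$ of $u$. This eigenvector is an eigenfunction of $G$, and so is a unimodular multiple of a horizontal character.
\end{proof}

\begin{proposition}\label{prop:gap}
There is a finite family $\cF$ such that $I$ is $\cF$-free in $Z$ and $d_\cF(X_{s-1})<1/4$.
\end{proposition}

\begin{proof}
Write $X=X_{s-1}$ and $\square=\square_{s+1}$. Let $\cF_k$ consist of those non-empty subsystems of
\[
(w\psi_\omega)_{w\in W_k,\ \omega\in\{0,1\}^{s+1}}
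\]
that are avoided by $I$ in $Z$. If the proposition is false, there are $\cF_k$-free sets $A_k\subset X$ with $\mu(A_k)\geq1/4-1/k$. For $x\in X$ put $W(x)=\{w\in W_k:T_wx\in A_k\}$.

Let $(x_\omega)\in X^\square$. By Lemma \ref{lem:basic}(i), $A_k$ contains a configuration for the subsystem indexed by the pairs $(w,\omega)$ with $w\in W(x_\omega)$. That subsystem is therefore not in $\cF_k$. By the same lemma, there is $(\theta_\omega)\in Z^\square$ such that
\begin{equation}\label{eq:explain}
w^s\theta_\omega\in I\qquad\text{for all $\omega$ and all $w\in W(x_\omega)$}.
\end{equation}
In particular, for every $x\in X$ there is $\theta(x)\in\T$ with $w^s\theta(x)\in I$ for all $w\in W(x)$. We choose $\theta(x)$ to depend only on $W(x)$, so that it is a Borel function. Put $u_w(x)=e(w^s\theta(x))$.

By Lemma \ref{lem:folner}, the function $|W(x)|/|W_k|$ is at most $1/4+o(1)$ everywhere. Its mean is $\mu(A_k)$. So it is at least $1/4-o(1)$ outside a set of measure $o(1)$, and we call the points outside that set \emph{rich}. We apply the second part of Lemma \ref{lem:folner} three times. As that lemma holds for arbitrary sequences, its estimates are uniform over rich points.

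First, suppose that all the $x_\omega$ are rich, and apply it to $\theta(x_\omega)$ and the $\theta_\omega$ of \eqref{eq:explain}. Since $\sum_\omega(-1)^{|\omega|}\theta_\omega=0$ on $Z^\square$, we obtain
\begin{equation}\label{eq:poly}
\E_w\norm{D_{s+1}u_w-1}_1=o(1).
\end{equation}
Secondly, if $w\in W(T_2x)$ and $2w\in W_k$, then $2w\in W(x)$, and so $w^s\cdot2^s\theta(x)\in I$. The condition $2w\in W_k$ fails for only $o(|W_k|)$ values of $w$. When $T_2x$ is rich the lemma thus applies to $\theta(T_2x)$ and $2^s\theta(x)$, giving
\begin{equation}\label{eq:homog}
\E_w\norm{u_w\circ T_2-u_w^{2^s}}_1=o(1).
\end{equation}
Thirdly, applying it with both points equal to $\theta(x)$ gives
\begin{equation}\label{eq:mean}
\E_w\int u_w^{2^s-1}\ud\mu=o(1).
\end{equation}

For all but $o(|W_k|)$ values of $w$, the norms in \eqref{eq:poly} and \eqref{eq:homog} are $o(1)$. So are the corresponding $L^2$ norms, as the functions are bounded. For such $w$, Lemma \ref{lem:stability} gives $\norm{u_w-c\chi}_2=o(1)$, where $\chi=e\big(\sum_{i<s}m_i\xi_i\big)$ for some integers $m_i$. Hence
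\[
\norm{c\,(\chi\circ T_2)-c^{2^s}\chi^{2^s}}_2=o(1).
\]
Orthogonality forces $2^im_i=2^sm_i$ for each $i<s$. So $\chi=1$ and $c^{2^s-1}=1+o(1)$. The left side of \eqref{eq:mean} is then $1+o(1)$, a contradiction.
\end{proof}

It remains to eliminate the proportional forms from this family.

\begin{lemma}\label{lem:blowup}
If $I$ is $\Psi$-free in $Z$, then there is a system $\Psi'$ of pairwise non-proportional forms, of degree at most $s$, such that $I$ is $\Psi'$-free in $Z$ and every $\Psi'$-free subset of $X_{s-1}$ is $\Psi$-free.
\end{lemma}

\begin{proof}
Let $\Psi$ have $t$ forms in $D$ variables, and let $m$ be large. Take blocks of variables $n_{l,a}\in\Z^D$ for $l\in[s+1]$ and $a\in[m]$. For $v\in[m]^{s+1}$ put $n_v=\sum_ln_{l,v_l}$. We shall take
\[
\Psi'=\big(\psi_{j(v)}(n_v)\big)_{v\in[m]^{s+1}}
\]
for a suitable function $j:[m]^{s+1}\to[t]$.

The $(s+1)$-st power of the form indexed by $v$ contains a monomial with one variable from each block $n_{l,v_l}$, and this monomial occurs for no other $v$. So the forms are pairwise non-proportional and $\Psi'$ has degree at most $s$. Setting all $n_{1,a}$ equal and the other blocks to zero shows that $(y_{j(v)})_v\in V^i_{\Psi'}$ whenever $y\in V^i_\Psi$. Hence every $\Psi$-configuration $x$ yields a $\Psi'$-configuration $(x_{j(v)})_v$, and $\Psi'$-free sets are $\Psi$-free.

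By compactness there is $\rho>0$ such that every point of $Z^\Psi$ has a coordinate at distance more than $\rho$ from $I$. Let $\tilde\Psi=(\psi_j(n_v))_{j,v}$ be the system of all $tm^{s+1}$ forms. The torus $Z^{\tilde\Psi}$ is the image of a torus of dimension $O(m^s)$ under the integer matrix whose rows list the coefficients of the polynomials $\psi_j(n_v)^s$. These rows have $\ell^1$ norm $O(1)$, where the implied constants do not depend on $m$. So $Z^{\tilde\Psi}$ contains a $\rho$-net, for the supremum metric, of size $\exp(O(m^s))$.

Choose the $j(v)$ independently and uniformly. For a point $\theta$ of the net, each tuple $(\theta_{j,v})_j$ lies in $Z^\Psi$. The probability that $\theta_{j(v),v}$ is within $\rho$ of $I$ for every $v$ is therefore at most $(1-1/t)^{m^{s+1}}$. For large $m$, some choice of $j$ avoids this event at every point of the net. Then every $\theta\in Z^{\tilde\Psi}$ has $\theta_{j(v),v}\notin I$ for some $v$. Since $Z^{\tilde\Psi}$ projects onto $Z^{\Psi'}$, the interval $I$ is $\Psi'$-free.
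\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Apply Lemma \ref{lem:blowup} to each member of the family from Proposition \ref{prop:gap}. The new family $\cF$ still has $d_\cF(X_{s-1})<1/4$, and the sets \eqref{eq:example} are $\cF$-free.
\end{proof}

\begin{remark}
Candela and Szegedy \cite[Section 2.1]{CSz} showed that the averages of $e(n^2/p)$ across systems of complexity at most 2 cannot be imitated on the circle, and asked for a $[0,1]$-valued example. The indicator function of \eqref{eq:example}, with $s=2$, is one. Indeed, let $\cF$ be as above, and suppose that there were functions $f:\T\to[0,1]$ with $\int f\to1/4$ and $S_\Psi(f)\to0$ for all $\Psi\in\cF$. Applying Proposition \ref{prop:removal} to the sets $\{f>\tau\}$, for small fixed $\tau$, would give $d_\cF(\T)\geq1/4$.
\end{remark}

\section{Concluding remarks}

Theorem \ref{thm:colourings} applies to other extremal problems. For example, let $\Psi$ be any system of degree at most $s$ and let $\alpha\in[0,1]$. The minimum of $S_\Psi(A)$ over sets $A\subset\Z_p$ of density at least $\alpha$ converges to the infimum of $S_\Psi(B)$ over Borel sets $B\subset X_s$ with $\mu(B)\geq\alpha$. The least proportion of monochromatic configurations, for a fixed number of colours, converges in the same way. Also, if the forms in each system are distinct, then only a proportion $O(1/p)$ of the configurations have a repeated entry. By Theorem \ref{thm:KSV}, the limit in Theorem \ref{thm:main} is then unchanged if we forbid only the configurations with distinct entries.

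Some questions remain. Our proofs use compactness and give no rate of convergence, and we have not treated inhomogeneous equations. The family in Theorem \ref{thm:sharp} consists of many systems, and we do not know whether a single system $\Psi$ can have $d_\Psi(\T)<\lim_{p\to\infty}d_\Psi(\Z_p)$.

\end{document}
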